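\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\gr}{{\rm gr}\,}

\title{\textbf{Stein Canonical Extensions \\ of Simply Connected Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
Canonical extensions are cotangent bundles twisted by a K\"ahler class.
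They are conjectured to be Stein exactly when the tangent bundle of the base is nef.
We prove this for projective manifolds of any dimension with finite fundamental group.
Among these, only the flag varieties have a Stein canonical extension.
The proof combines the recent classification of convex rationally connected
varieties with a construction of holomorphic discs and a Liouville theorem
for towers of affine bundles.
\end{abstract}

\section{Introduction}

A canonical extension of a compact K\"ahler manifold $M$ is an affine bundle
$Z \to M$ whose linear part is the cotangent bundle and whose twist is a K\"ahler class.
It is a complexification of $M$, and it contains no compact curves.
One expects its function theory to detect the curvature of $M$.

Riemann surfaces show what to expect. For the projective line, $Z$ is an affine quadric.
For an elliptic curve, $Z$ is Serre's surface, which is biholomorphic to
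$\C^* \times \C^*$. In higher genus, every holomorphic function on $Z$ is constant.

Canonical extensions appear in Donaldson's work on the complex Monge--Amp\`ere equation
\cite{Don02}. Greb and Wong \cite{GW} asked when they are Stein or affine. They showed that
$Z$ is Stein for tori and affine for flag varieties. Here a {\em flag variety} is
a projective homogeneous space of a semisimple group.
Their questions led to the following conjecture, stated by
H\"oring and Peternell in \cite[Conjecture 1.1]{HP24}.

\begin{conjecture} \label{conj}
A canonical extension of a compact K\"ahler manifold $M$ is Stein if and only if
the tangent bundle $T_M$ is nef.
\end{conjecture}

The ``if'' direction is the better understood one.
M\"uller \cite{Mul} reduced it to a weak form of the Campana--Peternell conjecture.
Takakura \cite{Tak} gives a proof for metrics of nonnegative bisectional curvature.
In the other direction, H\"oring and Peternell showed that $T_M$ is
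pseudoeffective when $Z$ is Stein, and surfaces were studied in \cite{HP24,Mul}.
We settle the conjecture for projective manifolds with finite fundamental group.

\begin{theorem} \label{thm:main}
For a projective manifold $M$ with finite fundamental group, the following are equivalent:
\begin{itemize}
\item[(a)] Some canonical extension of $M$ is Stein.
\item[(b)] Every canonical extension of $M$ is an affine variety.
\item[(c)] The tangent bundle $T_M$ is nef.
\item[(d)] $M$ is a flag variety.
\end{itemize}
\end{theorem}

Our contribution is the implication from (a) to (d). It follows from the next result,
in which the fundamental group is arbitrary.

\begin{theorem} \label{thm:general}
Let $M$ be a projective manifold with a Stein canonical extension. Then $M$ is a locally trivial
bundle of flag varieties over a projective manifold $B$ without rational curves.
Unless $B$ is a point, its fundamental group is infinite and $B$ is not of general type.
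\end{theorem}

The ``only if'' direction of Conjecture \ref{conj} remains open for
infinite fundamental groups; see Problem \ref{prob}.
We rely on one very recent result, which is so far a preprint.
A map $f : \PP^1 \to M$ is {\em free} if $f^*T_M$ is globally generated, and $M$ is
{\em convex} if all such maps are free.

\begin{theorem}[Jiang and Li {\cite[Theorem 37.1]{JL}}] \label{thm:JL}
A convex and rationally connected projective manifold is a flag variety.
\end{theorem}

In Section \ref{sec:can} we recall the construction of $Z$.
Section \ref{sec:free} shows that $M$ is convex when $Z$ is Stein.
From a curve that is not free we produce discs in $Z$ that violate the maximum principle.
Their existence comes from a bound on the dimension of isotropic subspaces.

Section \ref{sec:flag} derives the fibration $M \to B$. This is where
Theorem \ref{thm:JL} enters. The difficulty is now that $Z$ does not map to a
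canonical extension of $B$. Instead, we average over a Levi subgroup and transfer
holomorphic functions from $Z$ to a tower of affine bundles over $B$. All steps of this tower have
nonnegative slope.

Section \ref{sec:cores} develops tools for plurisubharmonic functions on such towers.
Steps of positive slope are excluded on a single curve. Steps of slope zero, which occur for instance
when $B$ is Calabi--Yau, are invisible on curves. They are
treated by the Liouville theorem in Section \ref{sec:liouville}, which completes the proof.

The following example shows why the last two sections are needed.

\begin{example} \label{ex:quintic} \rm
Let $B \subset \PP^3$ be a very general quintic surface, let $E$ be a vector bundle of rank two on $B$,
and put $M = \PP(E)$. This threefold is simply connected. Since $B$ has no rational curves \cite{Xu},
all rational curves of $M$ lie in fibers, and $M$ is convex.

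Suppose first that $E = \cO \oplus \cO(1)$. Then $M$ has a nonzero vector field, so $T_M$ is
pseudoeffective. Thus $M$ passes both tests mentioned so far. However, $M \to B$ has a section with
conormal bundle $\cO(1)$. Over that section, $Z$ is an affine bundle with linear part
$\Omega_B \oplus \cO(1)$. This bundle is ample on a general curve $C \subset B$ of large degree.
We shall see in Lemmas \ref{lem:rescale} and \ref{lem:curve} that an affine bundle
over $C$ with ample linear part has only constant holomorphic functions. Hence $Z$ is not Stein.

For other bundles $E$ there is no such section. We return to these in Example \ref{ex:quintic2}.
\hfill $\diamondsuit$
\end{example}

\section{Canonical Extensions}
\label{sec:can}

Fix a K\"ahler form $\omega$ on $M$, with potentials $\omega = \ddb \varphi_a$ on the sets
$U_a$ of an open cover. For $\tau \in \C$ we glue the cotangent bundles $T^*U_a$ by the rule
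\begin{equation} \label{eq:glue}
p_a \,\,=\,\, p_b \,+\, \tau \, \partial(\varphi_a - \varphi_b).
\end{equation}
The result is a complex manifold $Z_\tau$. We have $Z_0 = T^*M$, and the
{\em canonical extension} is $Z = Z_1$. For $\tau \neq 0$, the map $p \mapsto p/\tau$
identifies $Z_\tau$ with $Z$.

More generally, a class $\alpha \in H^1(M,\Omega_M)$ defines an affine bundle $Z(\alpha)$
with linear part $\Omega_M$. Addition in the fibers gives maps
$Z(\alpha) \times_M Z(\alpha') \to Z(\alpha + \alpha')$, and there are similar maps for
scalar multiples and for pullbacks. For a line bundle $\mathcal{L}$, the fiber of $Z(c_1(\mathcal{L}))$ over $x$
is, up to a universal scaling, the space of holomorphic connections on $\mathcal{L}$ at the point $x$.

We use two properties of a Stein manifold $Z$:
\begin{itemize}
\item[(S1)] Holomorphic discs whose boundaries lie in a fixed compact set lie in a fixed compact set.
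\item[(S2)] For two disjoint closed analytic subsets, some holomorphic function is $0$ on the
first and $1$ on the second.
\end{itemize}

\begin{example} \label{ex:blowup} \rm
Let $M$ be the blow-up of a surface at a point. Near the exceptional curve $D$, the K\"ahler class is
a nonzero multiple of $c_1(\cO(D))$. Hence $Z$ has a section near $D$ with a pole along $D$.
In coordinates centered at the blown-up point, consider the discs
$\zeta \mapsto (s\zeta, s)$ for $|\zeta| \leq \epsilon/|s|$. We lift them to $Z$ by that section.
As $s \to 0$, the boundaries stay in a compact set and the centers escape. So (S1) fails.
\hfill $\diamondsuit$
\end{example}

\section{Free Rational Curves}
\label{sec:free}

In this section we construct discs like those in Example \ref{ex:blowup} from an arbitrary
rational curve that is not free. We write $n = \dim M$.

\begin{theorem} \label{thm:free}
If a canonical extension of the projective manifold $M$ is Stein, then $M$ is convex.
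\end{theorem}

Suppose that $M$ is not convex. Consider the nonfree maps $f : \PP^1 \to M$ of smallest degree with respect to
an ample line bundle. They are birational onto their images. Let $k \geq 1$ be the largest integer such that
$H^0(\PP^1, f^*\Omega_M(-k)) \neq 0$ for one of them. Let $\mathcal{H}$ be the set of these maps
attaining $k$, up to reparametrization.

The set $\mathcal{H}$ is closed in the space of stable maps. Indeed, a limit $g$ has
$H^1(g^*T_M(-x)) \neq 0$ for a smooth point $x$ of its domain, so one of its components is not free.
By minimality that component is the whole domain. Thus $\mathcal{H}$ is projective, with a universal
$\PP^1$-bundle $\mathcal{U} \to \mathcal{H}$ and an evaluation map $e : \mathcal{U} \to M$.
The next lemma and its proof are due to Kebekus \cite[Theorems 3.3 and 3.4]{Keb}.
We give the argument because our curves do not cover $M$.

\begin{lemma} \label{lem:kebekus}
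Let $x$ be a general point of a component $Y$ of $e(\mathcal{U})$. Then all pointed curves in
$e^{-1}(x)$ are immersed at the marked point, and the tangent direction map
$e^{-1}(x) \to \PP(T_xM)$ is finite.
\end{lemma}

\begin{proof}
Consider the locus in $\mathcal{U}$ where the derivative of $e$ along the ruling vanishes.
It is finite over $\mathcal{H}$. Suppose that a component $R$ of this locus dominates $Y$.
The pullback $\mathcal{U}_R \to R$ has a tautological section, which we place at $\zeta = \infty$.
For a curve $f$ in this family, take a hyperplane that misses $f(\infty)$, and form the barycenter in $\C$ of its
preimage under $f$. Since $f$ has zero derivative at $\infty$, this point does not depend on the hyperplane.
It defines a second section, disjoint from the first.

The map $\mathcal{U}_R \to Y$ has fibers of positive dimension, because $\dim R \geq \dim Y$.
Choose a complete curve in a fiber that lies in neither section. Base change to this curve gives a
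ruled surface with two disjoint sections and a third section that is contracted by $e$.
The surface has two-dimensional image in $M$, so the third section has negative self-intersection.
But it moves under the $\C^*$-action that fixes the other two. This contradiction proves the first claim.

The tangent direction map pulls $\cO(-1)$ back to $T_{\mathcal{U}/\mathcal{H}}$.
The degree of this bundle on a curve in $e^{-1}(x)$ is again the self-intersection of a contracted section.
It is negative, so the map is finite.
\end{proof}

Fix $f$ in $\mathcal{H}$ with $f(\infty) = x$ as in Lemma \ref{lem:kebekus}, and a nonzero section $\eta$ of
$f^*\Omega_M$ that vanishes to order $k$ at $\infty$. In coordinates near $x$, such a pair has an expansion
$$ f = z_0 + z_{-1}\zeta^{-1} + \cdots, \qquad
\eta = p_{-k}\zeta^{-k} + p_{-k-1}\zeta^{-k-1} + \cdots . $$
Here $p_{-k} \neq 0$ by the maximality of $k$.

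\begin{lemma} \label{lem:finite}
Only finitely many such pairs have the same coefficients $z_0$, $z_{-1}$, $p_{-k}$, $p_{-k-1}$ as $(f,\eta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kebekus}, the first two coefficients leave finitely many maps, up to
translations $\zeta \mapsto \zeta + a$. By the maximality of $k$, the map and $p_{-k}$
determine the section. A translation changes $p_{-k-1}$ by $-k a\, p_{-k}$, so $a$ is determined as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
{\em Step 1: Two charts.}
Let $U$ be a coordinate ball around $x$, with coordinates $z$ and a potential $\varphi_1$.
Write $(z,p)$ for the resulting coordinates on $Z_\tau$. After rescaling $\zeta$, we have $f(\zeta) \in U$ for
$|\zeta| \geq 1/2$. The graph of $f$ over $\{|\zeta| < 2\}$ has a tubular neighborhood in $\C \times M$
with coordinates $(\zeta,y)$, in which the graph is $\{y = 0\}$; see \cite[Chapter 3]{For}.
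After shrinking, this neighborhood is a disc times a ball, and the pullback of $\omega$ has a potential $\varphi_0(\zeta,y)$.
We obtain coordinates $(y,q)$ on $Z_\tau$ that depend holomorphically on $\zeta$.
For $|\zeta|$ near $1$ and $y$ small, (\ref{eq:glue}) takes the form
\begin{equation} \label{eq:transition}
z \,=\, \Gamma(\zeta,y), \qquad p \cdot dz \,\,=\,\, q \cdot dy \,+\, \tau \, d_y G(\zeta,y).
\end{equation}
Here $\Gamma$ and $G$ are holomorphic, and the differentials are taken at fixed $\zeta$.

\smallskip \noindent
{\em Step 2: A space of discs.}
Let $y(\zeta)$ and $q(\zeta)$ be power series with absolutely summable coefficients in $\C^n$.
We take the triple $(y,q,\tau)$ close to the point $o$ given by $(f,\eta)$ and $\tau = 0$.
On the unit circle, (\ref{eq:transition}) defines absolutely convergent Fourier series
$z = \sum z_j \zeta^j$ and $p = \sum p_j \zeta^j$. Let $\Lambda$ be the germ at $o$ defined by
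$$ z_j = 0 \,\,\,\hbox{ for } j > k \qquad \hbox{and} \qquad p_j = 0 \,\,\,\hbox{ for } j > 0 . $$
These equations are holomorphic. Their linearization in $(y,q)$ is block triangular.
The diagonal blocks are Toeplitz operators, whose kernels and cokernels are the cohomology groups of
$f^*T_M(k)$ and $f^*\Omega_M$. Hence the linearization is Fredholm of index
$$ N \,\,=\,\, \chi(f^*T_M(k)) + \chi(f^*\Omega_M) \,\,=\,\, (k+2)\,n. $$
Counting $\tau$, we see that $\Lambda$ is a finite-dimensional analytic germ of dimension
at least $N+1$. We replace $\Lambda$ by an irreducible component of largest dimension.

Set $A = \frac{1}{2\pi i} \oint G(\zeta,y(\zeta))\, d\zeta$.
Evaluate the second equation in (\ref{eq:transition}) on a tangent vector to $\Lambda$, and integrate over the circle.
The term $q \cdot dy$ drops out by Cauchy's theorem. We find
$\sum_{j=-1}^k p_{-1-j} \cdot dz_j = \tau \, dA$ on the smooth locus of $\Lambda$. Therefore
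\begin{equation} \label{eq:isotropic}
\sum_{j=-1}^{k} dp_{-1-j} \wedge dz_j \,\,=\,\, d\tau \wedge dA .
\end{equation}

\noindent
{\em Step 3: Rescaling.}
For a small parameter $s \neq 0$ we write
$$ z_j = s^j \hat z_j \,\,\,\, (1 \leq j \leq k), \qquad
p_{-i} = s^{k-i} \hat p_{-i} \,\,\,\, (0 \leq i < k), \qquad \tau = s^k \hat\tau . $$
The coefficients $z_0, z_{-1}, p_{-k}, p_{-k-1}$ are not rescaled, and we give them hats as well.
Let $\hat\Lambda$ be the closure of the graph of the hatted variables over $\Lambda \times \{s \neq 0\}$.
It contains the point $\hat o$ over $o$ at which $s$ and all rescaled variables vanish.
Let $\mathcal{E}$ be a component of $\hat\Lambda \cap \{s = 0\}$ through $\hat o$. Its dimension is
$\dim \Lambda$.

On $\mathcal{E}$ we have $\tau = z_1 = \cdots = z_k = 0$ and $p_0 = \cdots = p_{1-k} = 0$.
A point of $\Lambda$ with these properties is a rational curve near $f$, with a section of $\Omega_M$
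vanishing to order $k$ at $\infty$. By Lemma \ref{lem:finite}, the hatted variables therefore define a finite
map on the germ $(\mathcal{E}, \hat o)$.

We claim that $\hat\tau$ is not identically zero on $\mathcal{E}$. Suppose that it is.
Pass to the normalization of $\hat\Lambda$ and to a general point over $\mathcal{E}$.
There $s = t^r$ for a local coordinate $t$. The $2N$ functions $\hat z_j, \hat p_{-1-j}$ immerse
the slice $\{t = 0\}$ into $\C^{2N}$, and hence also the nearby slices. On these slices (\ref{eq:isotropic}) reads
$$ \sigma_1 \,+\, s\,(\sigma_2 - d\hat\tau \wedge dA) \,\,=\,\, 0, $$
where
$$ \sigma_1 = \sum_{j=0}^{k-1} d\hat p_{-1-j} \wedge d\hat z_j \qquad \hbox{and} \qquad
\sigma_2 = d\hat p_0 \wedge d\hat z_{-1} + d\hat p_{-k-1} \wedge d\hat z_k . $$
The forms $\sigma_1$ and $\sigma_2$ are symplectic on complementary coordinate subspaces of $\C^{2N}$.
The restriction of $d\hat\tau \wedge dA$ to the slice tends to zero with $t$. Extend it from a tangent space of the slice
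to a form $\beta_t$ on $\C^{2N}$ that also tends to zero. The form $\sigma_1 + s(\sigma_2 - \beta_t)$ is nondegenerate
for small $t \neq 0$. Indeed, after stretching the second subspace by $s^{-1/2}$, it converges to $\sigma_1+\sigma_2$.
This nondegenerate form vanishes on a subspace of dimension at least $N+1$, which is impossible.
The claim follows.

\smallskip \noindent
{\em Step 4: The discs.}
Choose a point of $\mathcal{E}$ close to $\hat o$ with $\hat\tau \neq 0$, and approach it by points
of $\hat \Lambda$ with $s \neq 0$. Each of these defines a holomorphic disc in $Z$. It is given by
$(y, q/\tau)$ for $|\zeta| \leq 1$, and by $(z,p/\tau)$ for $1 \leq |\zeta| \leq 1/|s|$. On this annulus,
$$ z \,=\, \sum_{j \leq 0} z_j \zeta^j + \sum_{j=1}^k \hat z_j (s\zeta)^j, \qquad
\frac{p}{\tau} \,=\, \frac{1}{\hat\tau} \Bigl( \,\sum_{i=0}^{k-1} \hat p_{-i} (s\zeta)^{-i}
+ s^{-k} \sum_{i \geq k} p_{-i}\zeta^{-i} \Bigr). $$
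The first series stays in a compact subset of $U$, because the $\hat z_j$ are small.
The second is bounded on the circle $|\zeta| = 1/|s|$, uniformly in $s$.
On the unit circle, $p$ is close to $\eta \neq 0$ while $\tau \to 0$. This contradicts (S1).
\end{proof}

\section{Flag Bundles}
\label{sec:flag}

We now describe the structure of convex manifolds. For nef tangent bundles, smooth fibrations of this kind
go back to \cite{DPS,SW}. We refer to \cite{Kol} for rational connectedness.

\begin{proposition} \label{prop:mrc}
A convex projective manifold $M$ is a locally trivial bundle of flag varieties over a
projective manifold $B$ without rational curves.
\end{proposition}

\begin{proof}
Let $\mathcal{F} \subset T_M$ be the foliation defined by the maximal rationally connected fibration,
and let $r$ be its rank. We first show that $\mathcal{F}$ is a subbundle. We may assume $r > 0$.
Take a rational curve in a general fiber on which the tangent bundle of that fiber is ample.
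Let $\mathcal{M}$ be the component of the stack of two-pointed stable maps to $M$ that contains it.
By convexity, $\mathcal{M}$ is smooth, the evaluation $e_1$ is smooth and proper, and maps with
irreducible domain are dense in every fiber of $e_1$; see \cite{FP}.

For a map $f$ in $\mathcal{M}$ with irreducible domain, let $r(f)$ be the rank of the ample part of $f^*T_M$.
This is the rank of $de_2$ along the fiber of $e_1$. It is lower semicontinuous and generically equal to $r$, so
$r(f) \leq r$. The image of $(e_1,e_2)$ in $M \times M$ is irreducible of dimension $\dim M + r$.
Its fiber over any point $x \in M$ thus has dimension at least $r$. By generic smoothness, some $f$ in $e_1^{-1}(x)$ has
$r(f) = r$. Deform $f$ along a local section of $e_1$. The ample parts at the first marked point
form a subbundle of rank $r$ near $x$, which agrees with $\mathcal{F}$ at general points.
Hence $\mathcal{F}$ is a subbundle.

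A regular foliation on a compact K\"ahler manifold with a compact rationally connected leaf is given by a
submersion \cite[Corollary 2.11]{Hor}. We obtain a smooth morphism $\pi: M \to B$ onto a projective manifold.
Its fibers are rationally connected. They have trivial normal bundles, so they are convex.
By Theorem \ref{thm:JL} they are flag varieties. These are rigid \cite{Bott}, so $\pi$ is locally trivial.
The base $B$ is not uniruled, and each rational curve in $B$ lifts to $M$ \cite{GHS}.
The lift is free, so the curve in $B$ would be free as well. Hence there is no such curve.
\end{proof}

Suppose from now on that $Z$ is Stein and that $\dim B > 0$. Finite \'etale covers of $B$ preserve both assumptions.
We may therefore write $M = P \times_G F$. Here $F$ is a flag variety,
$G = {\rm Aut}(F)^0$ is semisimple, and $P \to B$ is a principal $G$-bundle.

Fix an ample class on $B$. We write $\mu_{\min}$ for the smallest slope in a Harder--Narasimhan filtration.
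Since $B$ is not uniruled, Miyaoka's theorem \cite{Miy} gives $\mu_{\min}(\Omega_B) \geq 0$.
The bundle $P$ has a canonical reduction $P_Q$ to a parabolic subgroup $Q = L \ltimes N$ of $G$.
It is defined on an open set $B^\circ$ whose complement has codimension at least two \cite{AAB,AB}.
Let $P_L = P_Q/N$, and let $\mathfrak{n}$ be the Lie algebra of the unipotent radical $N$.
The canonical reduction satisfies
$$ \mu_{\min}({\rm ad}\, P_Q) \geq 0 \qquad \hbox{and} \qquad \mu_{\min}(P_L(\mathfrak{n})) > 0 . $$
For semistable $P$ we have $Q = L = G$, and the second condition is empty.

By the Leray--Hirsch theorem, $[\omega] = \pi^*\beta + \sum \lambda_i c_1(\mathcal{L}_i)$.
Here $\beta \in H^1(B,\Omega_B)$, and the $\mathcal{L}_i$ are induced by $G$-linearized line bundles $L_i$ on $F$.
Let ${\rm Conn}(P_Q)$ be the bundle whose fiber over $x \in B^\circ$ consists of the connections on $P_Q$ at $x$.
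We put
\begin{equation} \label{eq:tower}
\mathcal{A} \,=\, {\rm Conn}(P_Q) \times_{B^\circ} Z(\beta) \qquad \hbox{and} \qquad
\cT \,=\, (P_Q/L) \times_{B^\circ} \mathcal{A} .
\end{equation}
Thus $\mathcal{A}$ is an affine bundle with linear part
$W = \Omega_B \otimes ({\rm ad}\,P_Q \oplus \cO)$. Slopes add in tensor products, so
\begin{equation} \label{eq:slope}
\mu_{\min}(W) \,\,\geq\,\, \mu_{\min}(\Omega_B) \,\,\geq\,\, 0 .
\end{equation}

\begin{proposition} \label{prop:transfer}
For distinct points $x,x' \in B^\circ$, some holomorphic function on $\cT$ equals $0$ on
the fiber over $x$ and $1$ on the fiber over $x'$.
\end{proposition}

\begin{proof}
Fix a point $o \in F$ and a connection at $o$ on each $L_i$. A frame $u \in P_x$ and a connection on $P$ at $x$
trivialize $P$ to first order at $x$. They thus determine a connection on each $\mathcal{L}_i$ at the point $u \cdot o \in M$.
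Adding a point of $Z(\beta)$, we obtain a point of $Z$. This defines a holomorphic map
$P_Q \times_{B^\circ} \mathcal{A} \to Z$ over $B$.

By (S2), some holomorphic function on $Z$ is $0$ over $x$ and $1$ over $x'$. Pull it back to
$P_Q \times_{B^\circ} \mathcal{A}$, and average over a maximal compact subgroup of $L$, acting on the first factor.
The average is holomorphic and $L$-invariant, so it descends to $\cT$. It has the same values over $x$ and $x'$.
\end{proof}

The averaging above is the device of Matsushima and Morimoto \cite{MM} for quotients of Stein manifolds.
It removes the fibers of $\pi$, which are the source of negative slopes in $\Omega_M$.

\section{Cores and Gauges}
\label{sec:cores}

This section contains the analytic tools. An open subset of a complex manifold is {\em pseudoconvex}
if its intersections with small balls are Stein. We abbreviate plurisubharmonic to {\em psh}, and we exclude the function $-\infty$.
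Sublevel sets of psh functions are pseudoconvex. So are increasing unions, interiors of intersections, and
holomorphic preimages of pseudoconvex sets. Hence, for any sequence of psh functions, the
{\em bounded locus} is pseudoconvex. This is the set of points near which all but finitely many of the functions
have a common upper bound.

\begin{definition} \rm
A {\em core} of a connected complex manifold $\cY$ is a compact subset $K$ such that $\cY$ is
the only pseudoconvex open set containing $K$.
\end{definition}

A compact manifold is its own core. If $\cY$ has a core $K$, then every psh function on $\cY$ is constant,
because it is bounded by its maximum on $K$.

Let $\cX \to \cY$ be a principal $\C^m$-bundle, and let $\ell : \C^m \to \R$ be real linear.
A psh function $\psi$ on $\cX$ has {\em slope} $\ell$ if $\psi(x+w) = \psi(x) + \ell(w)$.
Let $\mathcal{C}_\ell$ be the set of such functions modulo constants, with the $L^1_{\rm loc}$ topology.

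\begin{lemma} \label{lem:step}
Suppose that $\cY$ has a core. Then each $\mathcal{C}_\ell$ is compact and convex.
If $\cX$ has no core, then $\mathcal{C}_\ell$ is nonempty for some $\ell \neq 0$.
\end{lemma}

\begin{proof}
Let $K$ be a core of $\cY$. Choose a compact set $\tilde K \subset \cX$ whose interior projects onto a neighborhood of $K$.
Consider a sequence of psh functions with maximum $0$ on $\tilde K$ whose bounded locus is a union of fibers.
The image of that locus is pseudoconvex and contains $K$, so it is all of $\cY$.
A subsequence then converges in $L^1_{\rm loc}$ to a psh function. This remark proves the first claim, and we use it twice more.

Suppose that $\cX$ has no core. Choose proper pseudoconvex open subsets $\Omega_j$ that contain larger and larger compact sets.
Let $d_j(x)$ be the Euclidean distance from $x$ to the complement of $\Omega_j$, measured in the fiber of $x$.
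By Oka's lemma, $-\log d_j$ is psh on $\Omega_j$ wherever it is not locally $-\infty$. The minimum $R_j$ of $d_j$ on $\tilde K$ is finite.
Otherwise the intersection of all translates of $\Omega_j$ would contain all fibers near $K$, and so would equal $\cX$.
Clearly $R_j \to \infty$. We set
$$ b_j \,\,=\,\, R_j \log (R_j/d_j) . $$
An upper bound for $b_j$ is equivalent to a lower bound for $d_j - R_j$. Since $d_j$ is $1$-Lipschitz on fibers,
the bounded locus of $(b_j)$ is a union of fibers. Hence a subsequence converges to a psh function $b$.

On every fiber where it is finite, $b$ is $1$-Lipschitz and convex. For convexity, note that $|w|^2 - d_j(x+w)^2$ is convex in $w$,
and that $(R_j^2 - d_j^2)/2R_j$ tends to $b$ almost everywhere along a subsequence. Furthermore, $b$ is not constant on fibers.
Indeed, there are points $x_j \in \tilde K$ and unit vectors $c_j$ with $d_j(x_j + t c_j) = R_j - t$ for $0 \leq t < R_j$.
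By Hartogs' lemma, a limit point $(x,c)$ satisfies $b(x+tc) \geq t$ for all $t \geq 0$.

For each $c \in \C^m$, the limit $h(c) = \lim_{t \to \infty} b(x+tc)/t$ agrees almost everywhere with a psh function on $\cY$.
So it is constant. We obtain one nonzero sublinear function $h$ that is the recession function of $b$ on almost every fiber.
Choose $c$ at which $h$ is differentiable with differential $\ell \neq 0$.
The subgradients of $b$ at $x+tc$ accumulate only at subgradients of $h$ at $c$. Therefore
$$ b(x+tc+w) - b(x+tc) \,\longrightarrow\, \ell(w) \qquad \hbox{as } \,t \to \infty , $$
for almost every $x$. Normalize the functions $b(\,\cdot + tc)$ on $\tilde K$. A limit of these has slope $\ell$.
\end{proof}

Next we treat fibers on which a dilation acts. Let $\mathfrak{v} = \bigoplus_{i>0} \mathfrak{v}_i$ be a graded vector space,
and let $\delta_t$ act on $\mathfrak{v}_i$ by $t^i$.

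\begin{definition} \rm
A {\em dilation bundle} $\cX \to \cY$ is a holomorphic bundle with fiber $\mathfrak{v}$ and with the following property.
For each transition map $g$, the conjugates $\delta_t^{-1} g \, \delta_t$ converge locally uniformly,
as $t \to \infty$, to invertible linear maps that preserve the grading.
These limits define a graded vector bundle $\gr \cX$.
A {\em gauge} on a graded vector bundle is a psh function $\gamma$ with $\gamma(\delta_t v) = \gamma(v) + \log|t|$.
\end{definition}

An affine bundle is a dilation bundle, with $\gr \cX$ its linear part. Another example is $P_Q/L$ in (\ref{eq:tower}).
We identify $Q/L$ with $\mathfrak{n}$ by the exponential map. The grading comes from a central cocharacter of $L$
with positive weights on $\mathfrak{n}$. Then $\gr (P_Q/L) = P_L(\mathfrak{n})$.

\begin{lemma} \label{lem:rescale}
Suppose that $\cY$ has a core, and let $\cX \to \cY$ be a dilation bundle.
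The gauges on $\gr \cX$, modulo constants, form a compact convex set.
This set is nonempty if $\cX$ has a nonconstant holomorphic function.
\end{lemma}

\begin{proof}
Cover a core $K$ by the interiors of finitely many compact sets $K_a$, each lying in a trivializing chart.
Put $\|v\| = \max_i |v_i|^{1/i}$ on $\mathfrak{v}$. We normalize gauges to have maximum $0$ on the union of the sets
$K_a \times \{\|v\| \leq 1\}$. The bounded locus of a sequence of these contains the zero section over $K$.
It thus contains the whole zero section, and by homogeneity it is everything. This proves compactness.

Let $\phi$ be a nonconstant holomorphic function on $\cX$. It does not descend to $\cY$, so it is unbounded on
some fiber over the $K_a$. Let $r_j$ be the least norm of a point over some $K_a$ with $|\phi| \geq j$. Then $r_j \to \infty$.
In each chart, apply $\delta_{1/r_j}$ to the set $\{|\phi| < j\}$. Let $\Omega$ consist of the points
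having a neighborhood that lies in all but finitely many of these rescaled sets.
Since the rescaled transition maps converge, $\Omega$ is a well-defined pseudoconvex open subset of $\gr \cX$.
It contains the zero section over $K$, hence the whole zero section. It omits a point of norm one. Therefore
$$ \gamma(v) \,\,=\,\, -\log \, \sup \,\{\, r \,:\, \delta_t v \in \Omega \,\hbox{ for all }\, |t| \leq r \,\} $$
is not identically $-\infty$. It is psh by Oka's lemma, so it is a gauge.
\end{proof}

\begin{lemma} \label{lem:curve}
An ample graded vector bundle on a smooth projective curve has no gauge.
\end{lemma}

\begin{proof}
Each graded piece has a Hermitian metric of positive curvature \cite{Ume}. Give their sum the orthogonal metric.
A gauge $\gamma$ attains a finite maximum on the closed unit ball bundle, say at $v$.
By homogeneity, $|v| = 1$ and $\gamma < \gamma(v)$ on the open unit ball bundle.
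Positivity of the curvature gives a local holomorphic section $\sigma$ through $v$ with
$|\sigma(\zeta)|^2 = 1 - c|\zeta|^2 + O(|\zeta|^3)$, where $c>0$.
The subharmonic function $\gamma \circ \sigma$ then has a strict local maximum, which is impossible.
\end{proof}

\begin{example} \label{ex:quintic2} \rm
In Example \ref{ex:quintic}, let $E$ be stable. Then $Q = L = G = {\rm PGL}_2$, and $\cT = \mathcal{A}$ is an affine bundle
with linear part $\Omega_B \otimes {\rm End}(E)$. This is ample on a general curve $C$ of large degree.
By Lemmas \ref{lem:rescale} and \ref{lem:curve}, all holomorphic functions on $\cT|_C$ are constant.
So Proposition \ref{prop:transfer} shows that $Z$ is not Stein.
For a base with trivial canonical class, the linear part has degree zero on $C$, and Lemma \ref{lem:curve} says nothing.
\hfill $\diamondsuit$
\end{example}

\section{A Liouville Theorem}
\label{sec:liouville}

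Let $S$ be a simply connected projective surface with a fixed ample class, and let $S^\circ$ be the complement of a finite set.
Slopes and stability of algebraic vector bundles on $S^\circ$ refer to their reflexive extensions to $S$, which are locally free.
We allow ourselves to remove finitely many further points from $S^\circ$.

\begin{theorem} \label{thm:liouville}
Let $\mathcal{A}_0 \to S^\circ$ be an algebraic affine bundle whose linear part is semistable of slope zero.
Let $\cT \to \mathcal{A}_0$ be a dilation bundle such that $\gr \cT$ is the pullback of a graded algebraic vector bundle
$V$ on $S^\circ$ with $\mu_{\min}(V) > 0$. Then there is a holomorphic map $\cX \to \cT$ from a complex manifold $\cX$,
such that $\cX$ surjects onto $S^\circ$ and has only constant holomorphic functions.
\end{theorem}

Either of the two bundles may have rank zero. Simple connectivity cannot be dropped, as the canonical extension
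of a product of two elliptic curves shows.

Choose a Jordan--H\"older filtration of the linear part of $\mathcal{A}_0$. After shrinking $S^\circ$, it is a filtration by subbundles.
Its quotients extend to stable vector bundles $E_i$ of slope zero on $S$. By Donaldson's theorem \cite{Don85}, the bundle
$E = \bigoplus E_i$ has a Hermitian metric whose curvature $\Theta$ has zero trace with respect to a K\"ahler metric on $S$.
Let $K$ be the closure of the holonomy group. It is connected, since $S$ is simply connected.
Let $H$ be its complexification. We obtain principal bundles $\cP_K \subset \cP_H$ on $S$, and $\cP_H$ is holomorphic.
We write $\cP_H^\circ$ for its restriction to $S^\circ$.

The following lemma is an analytic relative of the results on pseudoeffective stable bundles in \cite{HP19}.

\begin{lemma} \label{lem:base}
The manifolds $\cP_H$ and $\cP_H^\circ$ have cores, and $H^1(\cP_H^\circ,\R) = 0$.
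\end{lemma}

\begin{proof}
Each character of $K$ defines a line bundle with harmonic curvature. If its Chern class is zero, then it is flat.
It then has trivial holonomy, and the character is trivial. So the map from characters to $H^2(S,\R)$ is injective,
and it stays injective after tensoring with $\R$. The Leray sequence gives $H^1(\cP_H,\R) = 0$.
Removing a set of complex codimension two does not change this group.

By the Ambrose--Singer theorem, the values of $\Theta$ on the holonomy bundle span the holonomy algebra.
That algebra contains $[\mathfrak{k},\mathfrak{k}]$, where $\mathfrak{k}$ is the Lie algebra of $K$.
By the injectivity just shown, it is all of $\mathfrak{k}$.

Write the points of $\cP_H$ as $u \exp(i\xi)$ with $u \in \cP_K$ and $\xi \in \mathfrak{k}$.
Put $\rho = |\xi|^2$ for an invariant inner product on $\mathfrak{k}$. The horizontal spaces of the connection are complex, and $\partial \rho$ vanishes on them.
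In a holomorphic frame that is normal at a given point, one sees that they are orthogonal to the fibers
for the Levi form of $\rho$. One also sees that this Levi form restricts to them as a fixed nonzero multiple $A_\xi$ of the Hermitian form
$\langle \Theta(u), \xi \rangle$. Note that ${\rm tr}\, A_\xi = 0$.

We view $\xi \mapsto |A_\xi|^2$ as a section of ${\rm Sym}^2({\rm ad}\,\cP_K)^*$. Its $L^2$-projection to the parallel sections is
its average $q(\xi)$ over $\cP_K$. This quadratic form is positive definite, since the curvature spans $\mathfrak{k}$.
For any section $\varphi$, viewed as a function on $\cP_H$, the horizontal trace of its Levi form is a fixed multiple of
the connection Laplacian of $\varphi$. Here we use ${\rm tr}\, \Theta = 0$. Hence we can choose $\varphi$ so that this trace equals $|A_\xi|^2 - q(\xi)$.

Consider $\rho + \epsilon\varphi$ at a point with $\xi \neq 0$. Each horizontal vector becomes tangent to the level set after a
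vertical correction of size $O(\epsilon)$. The correction changes the Levi form by $O(\epsilon^2)$.
Take the trace of the Levi form on the corrected vectors against the positive matrix $I - \epsilon A_\xi$. The result is
$$ {\rm tr}\,A_\xi \,-\, \epsilon |A_\xi|^2 \,+\, \epsilon\bigl(|A_\xi|^2 - q(\xi)\bigr) \,+\, O(\epsilon^2)
\,\,=\,\, -\epsilon \, q(\xi) + O(\epsilon^2) . $$
So there is a small continuous function $\epsilon(r) > 0$ such that the domains
$D_r = \{\rho + \epsilon(r)\varphi < r\}$, for $r \geq 1$, have a negative Levi direction at every boundary point.
They are relatively compact, vary continuously, and exhaust $\cP_H$.
By the continuity principle, none of them can touch the boundary of a pseudoconvex open set from inside.
Hence $\overline{D}_1$ is a core of $\cP_H$.

Now let $\Omega \subset \cP_H^\circ$ be pseudoconvex. The missing fibers form a submanifold $\Sigma$ of codimension two.
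Add to $\Omega$ those points of $\Sigma$ that have a neighborhood contained in $\Omega \cup \Sigma$. By a theorem of
Grauert and Remmert, the resulting set $\Omega^*$ is pseudoconvex in $\cP_H$; see \cite{GR,Ueda}.
Cover $\overline{D}_1 \cap \Sigma$ by finitely many small products $B_1 \times B_2$ of balls, where $B_1 \subset \C^2$ is centered on $\Sigma$ and transverse to it.
Remove these products from $\overline{D}_1$, and add the sets $\partial B_1 \times \overline{B}_2$. This gives a compact subset of $\cP_H^\circ$.
If $\Omega$ contains it, then $\Omega^*$ contains $\overline{D}_1$ by Hartogs' theorem, and so $\Omega = \cP_H^\circ$.
\end{proof}

Consider the affine frames of $\mathcal{A}_0$ whose linear parts respect the filtration and induce a frame in $\cP_H^\circ$.
They form a principal bundle for a group $H \ltimes U_0$, with $U_0$ unipotent.
Let $U \subset U_0$ be an $H$-stable algebraic subgroup of least dimension such that this bundle has a holomorphic reduction $\cP$ to $H \ltimes U$.
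Then $\cP/U = \cP_H^\circ$, and the origins of the frames give a holomorphic map $\cP \to \mathcal{A}_0$.

We shall use that a solvable group acting by continuous affine maps on a nonempty compact convex set has a fixed point.
A similar use of invariance is familiar from positive harmonic functions on nilpotent groups \cite{Mar}.

\begin{proposition} \label{prop:core}
The manifold $\cP$ has a core.
\end{proposition}

\begin{proof}
Let $U^0 = U$ and $U^{j+1} = [U,U^j]$, and put $\cP_j = \cP/U^j$. The manifold $\cP_0$ has a core by Lemma \ref{lem:base}.
Suppose that $\cP_j$ has a core and $\cP_{j+1}$ does not. The map $\cP_{j+1} \to \cP_j$ is a principal bundle for the vector group $U^j/U^{j+1}$.
By Lemma \ref{lem:step}, some $\mathcal{C}_\ell$ with $\ell \neq 0$ is nonempty. The vector group is central in $U/U^{j+1}$, so $U$ acts on $\mathcal{C}_\ell$.
A fixed point is a psh function $\psi$ with $\psi(pu) = \psi(p) + \chi(u)$, where $\chi : U \to \R$ is a homomorphism that restricts to $\ell$.
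Since $\chi$ vanishes on $U^1$, we must have $j = 0$.

We claim that $\cP_1$ has a pluriharmonic function of nonzero slope. Average $\psi$ over $K$.
The average is psh, and its slope $\bar\ell$ is $K$-invariant. If $\bar\ell = 0$, then the average descends to $\cP_H^\circ$ and is constant.
Hence $\psi$ is pluriharmonic.

Suppose that $\bar\ell \neq 0$. Then $\bar\ell$ is the real part of an $H$-invariant complex linear form $\lambda$.
This form defines a principal $\C$-bundle on $S^\circ$, which has a smooth section. So there is a smooth $H$-invariant function $w: \cP_1 \to \C$ with
$w(pu) = w(p) + \lambda(u)$. The form $\bar\partial w$ descends to $S^\circ$, and therefore $\ddb\, {\rm Re}\, w$ is an exact form on $S^\circ$.

A Borel subgroup $B_H \subset H$ acts on $\mathcal{C}_{\bar\ell}$. Let $\psi_1$ be a fixed point. It transforms under $B_H$ by adding a continuous
homomorphism $B_H \to \R$. Choose a smooth function $\nu$ on $\cP_H$ with the same transformation rule.
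Let $\Phi = \cP_H/B_H$, a projective manifold, and let $\Phi^\circ$ be its part over $S^\circ$.
The function $\psi_1 - \nu - {\rm Re}\,w$ descends to $\Phi^\circ$. So $\ddb\psi_1$ descends to a closed positive current
on $\Phi^\circ$ that is cohomologous to $\ddb\nu$. This current extends across the missing set of codimension two \cite{Har},
and the extension has the same class as $\ddb\nu$ on $\Phi$. By the $\partial\bar\partial$-lemma it equals $\ddb(\nu+v)$ for a function $v$ on $\Phi$.
Then $\nu+v$ is psh on $\cP_H$, hence constant. So $\psi_1$ is pluriharmonic, and the claim is proved.

Since $H^1(\cP_1,\R) = 0$, our pluriharmonic function is the real part of a holomorphic function $\phi$.
It satisfies $\phi(pu) = \phi(p) + \lambda_\phi(u)$ for a nonzero complex linear form $\lambda_\phi$ on $U/U^1$.
Consider the space of all holomorphic functions on $\cP_1$ that satisfy such a rule. The kernel of $\phi \mapsto \lambda_\phi$ consists of the constants,
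so the space has finite dimension. Choose an $H$-stable complement to the constants.
Its common zero set in $\cP$ is a reduction to $H \ltimes U'$, where $U'$ is the common kernel of the $\lambda_\phi$.
This contradicts the minimality of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Put $\cX = \cP \times_{\mathcal{A}_0} \cT$. This is a dilation bundle over $\cP$, and $\gr \cX = \cP \times_{S^\circ} V$.
Suppose that $\cX$ has a nonconstant holomorphic function. By Proposition \ref{prop:core} and Lemma \ref{lem:rescale},
the gauges on $\gr \cX$ modulo constants form a nonempty compact convex set. The group $K \ltimes U$ acts on it through $\cP$.
Take a fixed point of $U$ and average it over $K$. We obtain a gauge $\gamma$ with
$$ \gamma(pu,v) \,\,=\,\, \gamma(p,v) + \chi(u) \qquad \hbox{for } \, u \in U , $$
where $\chi : U \to \R$ is a $K$-invariant homomorphism.

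Choose a general smooth curve $C \subset S^\circ$ of large degree, complete in $S^\circ$, over which $\gamma$ is not identically $-\infty$.
By the Mehta--Ramanathan theorem \cite[Section 7.2]{HL}, the bundles $E_i|_C$ are stable and $V|_C$ is ample.
As in the previous proof, $\chi$ gives a smooth $H$-invariant function ${\rm Re}\,w$ on $\cP$, and $\ddb\,{\rm Re}\,w$ is exact on $C$.
After adding a function on $C$, it becomes a pluriharmonic function $\theta$ on $\cP|_C$ with $\theta(pu) = \theta(p) + \chi(u)$.
Then $\gamma - \theta$ descends to a gauge $\gamma'$ on $\cP_H|_C \times_C V$.

The bundle $E|_C$ has a flat unitary connection, by the theorem of Narasimhan and Seshadri. The reductive group $H$ is the stabilizer of a tensor,
so the reduction $\cP_H|_C$ is defined by a holomorphic tensor. Such tensors are parallel, and hence the flat connection preserves $\cP_H|_C$.
Let $\mathcal{K}_x$ be the compact set of frames $g \in (\cP_H)_x$ with $\|g\|, \|g^{-1}\| \leq R$ in the flat metric.
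These sets are swept out by parallel local sections, which are holomorphic. For large $R$, the function
$$ v \,\,\mapsto\,\, \max_{g \in \mathcal{K}_x} \, \gamma'(g,v), \qquad v \in V_x, $$
is thus a gauge on $V|_C$. This contradicts Lemma \ref{lem:curve}.
\end{proof}

We can now assemble the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The fibration $M \to B$ is given by Theorem \ref{thm:free} and Proposition \ref{prop:mrc}.
Assume that $\dim B > 0$, and form $\cT$ as in (\ref{eq:tower}).

Suppose first that $B$ is of general type. Since $B$ has no rational curves, $K_B$ is ample. We use it as the polarization.
The K\"ahler--Einstein metric \cite{Yau} makes $\Omega_B$ semistable of positive slope. By (\ref{eq:slope}), the bundle
$\gr \cT = P_L(\mathfrak{n}) \oplus W$ is ample on a general complete intersection curve $C \subset B^\circ$ of large degree.
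By Lemmas \ref{lem:rescale} and \ref{lem:curve}, all holomorphic functions on $\cT|_C$ are constant.
This contradicts Proposition \ref{prop:transfer}.

Suppose next that $\pi_1(B)$ is finite. Passing to the universal cover, we may assume that $B$ is simply connected.
Then $\dim B \geq 2$, because $B \neq \PP^1$. Let $S \subset B$ be a general complete intersection surface of large degree, with $S = B$ if $\dim B = 2$.
It is simply connected by the Lefschetz theorem, and $S^\circ = S \cap B^\circ$ has finite complement.
Harder--Narasimhan filtrations restrict to $S$, again by \cite[Section 7.2]{HL}.
Let $W_+$ be the part of $W|_{S^\circ}$ with positive slopes. After shrinking $S^\circ$, it is a subbundle.
By (\ref{eq:slope}), the quotient $W/W_+$ is semistable of slope zero.

Put $\mathcal{A}_0 = \mathcal{A}|_{S^\circ}/W_+$. Then $\cT|_{S^\circ} \to \mathcal{A}_0$ is a dilation bundle as in Theorem \ref{thm:liouville}, with
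$V = P_L(\mathfrak{n}) \oplus W_+$. Take two points of $S^\circ$ and the function given by Proposition \ref{prop:transfer}.
Its pullback to $\cX$ takes both values $0$ and $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). The fibers of $M \to B$ are simply connected, so $\pi_1(B) = \pi_1(M)$ is finite.
By Theorem \ref{thm:general}, $B$ is a point, and (d) holds. Every K\"ahler class on a flag variety has an invariant representative,
so (d) implies (b) by \cite{GW}. Clearly (b) implies (a), and (d) implies (c).
Finally, assume (c). By the main theorem of \cite{DPS}, a finite \'etale cover of $M$ is fibered over a torus with Fano fibers.
The torus is a point because $\pi_1(M)$ is finite. So $M$ is Fano and convex, and Theorem \ref{thm:JL} gives (d).
\end{proof}

When the fundamental group is infinite, the towers above can have nonconstant pluriharmonic functions.
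Serre's surface is the first example. Our method then gives no contradiction, and
what remains of the ``only if'' direction of Conjecture \ref{conj} for projective manifolds is the following.

\begin{problem} \label{prob}
Let $P \times_G F \to B$ be a bundle of flag varieties with a Stein canonical extension, where $B$ has no rational curves.
Show that $B$ is an \'etale quotient of an abelian variety and that ${\rm ad}\,P$ is numerically flat.
\end{problem}

\end{document}
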